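\documentclass{amsart}
\usepackage[hmargin=3cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\bar\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\newcommand{\one}{\mathbf 1}
\def\EE{{\mathcal E}}\def\GG{{\mathcal G}}\def\KK{{\mathcal K}}\def\LL{{\mathcal L}}
\def\OO{{\mathcal O}}\def\PP{{\mathcal P}}\def\QQ{{\mathcal Q}}\def\RR{{\mathcal R}}
\def\TT{{\mathcal T}}\def\XX{{\mathcal X}}
\def\CCC{{\mathscr C}}\def\MMM{{\mathscr M}}\def\FFF{{\mathscr F}}
\DeclareMathOperator{\Div}{div}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\title[The VPL system far from equilibrium]{Far from equilibrium steady states for\\ the Vlasov-Poisson-Landau system in a domain}
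\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Landau equation with Coulomb potential, with or without a self-consistent field, in a bounded $C^2$ domain whose wall reflects particles diffusely at an arbitrary Lipschitz temperature. For small total mass $\eps$, we construct a steady state, which is close to the free molecular flow rather than to a Maxwellian. We prove that it is unique among bounded solutions without vacuum, and that it attracts them all at an exponential rate of the optimal order $\eps^{1/3}$. Such solutions are built from discontinuous data whose relative distance to the steady state may be large. The main tools are a Doeblin condition for the flux at the wall, uniform in $\eps$, and a weighted averaging inequality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The VPL system in a domain}

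This paper deals with a gas of charged particles in a container whose wall is kept at a nonuniform temperature. The density $f=f(t,x,v)\ge0$ solves the Vlasov-Poisson-Landau (VPL) system
\begin{equation}\label{eq:VPL}
\partial_tf+v\cdot\nabla_xf=\eps\,\CCC_ff,\qquad (x,v)\in\OO:=\Omega\times\R^3,
\end{equation}
where $\CCC_gf:=\Div_v(A[g]\nabla_vf-B[g]f)$, $B[g]:=b[g]+E[g]$ and
\[
A[g]:=\frac1{|v|}\Bigl(I-\frac{v\otimes v}{|v|^2}\Bigr)*_vg,\qquad b[g]:=\Div_vA[g],\qquad E[g]:=-\mathfrak e\,\nabla_x(-\Delta_D)^{-1}\!\int g\,dv .
\]
Here $\Delta_D$ is the Dirichlet Laplacian and $\mathfrak e\in\R$ is fixed. The choice $\mathfrak e=0$ gives the Landau equation with Coulomb potential.

The set $\Omega\subset\R^3$ is open, bounded, connected and of class $C^2$. It need not be convex. We write $D$ for its diameter, $\delta$ for the signed distance to $\partial\Omega$, positive inside, and $n_x:=-\nabla\delta(x)$ near $\partial\Omega$. We set $\Sigma:=\partial\Omega\times\R^3$ and $\Sigma_\pm:=\{(x,v)\in\Sigma;\ \pm n_x\cdot v>0\}$, and $\Gamma$, $\Gamma_\pm$ are the products of these sets with the time interval. The trace $\gamma f$ obeys the diffuse reflection law
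\begin{equation}\label{eq:BC}
\gamma f=\MMM_x(v)\,\widetilde f(t,x)\ \hbox{ on }\Gamma_-,\qquad \widetilde f:=\int\gamma f\,(n_x\cdot v)_+dv,\qquad \MMM_x(v):=\frac{e^{-|v|^2/(2\Theta_x)}}{2\pi\Theta_x^2}.
\end{equation}
The wall temperature $\Theta:\partial\Omega\to(0,\infty)$ is \emph{any} Lipschitz function, and $\Theta^*:=\max\Theta$.

The mass $\lla f\rra:=\int_\OO f$ is conserved, and we normalize it to one. Then $\eps f$ is a solution of mass $\eps$ of the system without parameter. Thus $\eps$ is both the physical mass and the inverse of the Knudsen number.

\smallskip
Near a Maxwellian equilibrium, the Landau equation in a domain is treated in \cite{GHJO,CM,OW}. When $\Theta$ is not constant, no Maxwellian is stationary. One then asks whether there is a steady state, whether it is unique, and whether it attracts the other solutions. For the Boltzmann equation with cutoff, the answer is positive if the oscillation of $\Theta$ is small, see \cite{EGKM,Medina}, and \cite{KLT,Kuo} for large Knudsen numbers. Large steady solutions in a slab are built in \cite{AN}, without uniqueness or stability. For the Landau equation, the problem has just been solved by Kim and Seo \cite{KS}, again for a nearly constant temperature.

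Arbitrary temperatures have been reached for linear models, by positivity methods. This was done by Bernou \cite{Bernou} for the collisionless gas, and by Carrapatoso, Gabriel, Medina and Mischler \cite{CGMM} for kinetic Fokker-Planck equations. The latter work, which combines twisted weights, the Harnack inequality and a Doeblin-Harris argument, is our starting point. It was carried over to a weakly nonlinear Fokker-Planck model in \cite{EM}, see also \cite{EP} for a thermostatted Boltzmann equation. In \cite{CGMM,EM,EP}, a prescribed friction or thermostat acts in the bulk and provides a spectral gap. There is no such term in \eqref{eq:VPL}: the diffusion is generated by the unknown, and the limit equation $\eps=0$ relaxes only at a polynomial rate \cite{AG}.

\smallskip
For an arbitrary wall temperature and for small $\eps$, we obtain the following.

(1) There is a steady state, and it is unique in a non-perturbative class.

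(2) Bounded data without vacuum give rise to global solutions in this class.

(3) These solutions converge to the steady state at the rate $\eps^{1/3}$, which is optimal.

\subsection{The free molecular flow and admissible densities}

For $(x,v)\in\OO\cup\Sigma_+$ with $v\ne0$, let $x_b(x,v)$ be the first point of $\partial\Omega$ on the half-line $\{x-sv;\ s>0\}$. We define
\[
\FFF(x,v):=\MMM_{x_b(x,v)}(v),\qquad F_0:=\FFF/\lla\FFF\rra .
\]
The point $x_b$ does not depend on $|v|$, and $\int_0^\infty\MMM_y(r\xi)r^3dr=1/\pi$ for all $y\in\partial\Omega$ and $|\xi|=1$. Hence
\begin{equation}\label{eq:Sone}
\widetilde\FFF\equiv1,
\end{equation}
so that $F_0$ is a steady solution for $\eps=0$. This is Sone's explicit solution \cite{Sone}. In each direction, it is a Gaussian with the temperature of the wall point from which the particles come. It is in general discontinuous in $v$.

For $K,\kappa>0$, we call \emph{admissible} the functions $g$ such that, almost everywhere,
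\[
0\le g\le K\la v\ra^{-9},\qquad\int g\,dv\ge\kappa,
\]
where $\la v\ra:=(1+|v|^2)^{1/2}$. They form the class $\GG_{K,\kappa}$. We denote by $\XX$ the space of functions $u$ such that $\la v\ra^9u$ is bounded and $\nabla_vu$ is square integrable on bounded sets. These functions have a bounded trace, see Section~\ref{sec:known}. A \emph{solution} is an element of $\XX$ which satisfies the equation in the sense of distributions, and the boundary condition almost everywhere. Finally, $\|u\|_{L^2_3}:=\|\la v\ra^3u\|_{L^2(\OO)}$.

\subsection{The main results}

In the three statements below, all constants may depend on $\Omega$, $\Theta$ and $\mathfrak e$, and none depends on $\eps$.

\begin{theo}[Steady state]\label{theo:steady}
There are $\eps_0,c,C>0$ such that, for $0<\eps\le\eps_0$, the problem \eqref{eq:VPL}--\eqref{eq:BC} has a steady solution $F_\eps\in C(\OO)$ of mass one satisfying
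\begin{equation}\label{eq:steady}
c\,\one_{|v|\le1}\le F_\eps\le Ce^{-|v|^2/(2\Theta^*)},\qquad \sup_{x\in\Omega}\int|F_\eps-F_0|\la v\ra^4dv\le C\eps^{1/45}.
\end{equation}
For any $K,\kappa>0$, there is no other steady solution of mass one in $\GG_{K,\kappa}$ when $\eps\le\eps_1(K,\kappa)$.
\end{theo}

The closest result is that of \cite{KS}. It holds for any mass, without field, in a $C^{10}$ domain, when $\Theta$ is close to a constant in $C^8$, and it gives uniqueness and stability near a Maxwellian. Neither result contains the other. We need a small mass, but the ratio $\max\Theta/\min\Theta$ is arbitrary and no solution is assumed close to $F_\eps$. We know of no earlier uniqueness or stability result for a boundary driven steady state of the Landau equation away from the Maxwellians, nor of a previous construction for the VPL system with a non-isothermal wall. The exponent $1/45$ is not meant to be optimal.

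\begin{theo}[Global existence]\label{theo:global}
For any $K_0,\kappa_0>0$, there are $K,\kappa,\eps_2>0$ with the following property. If $\eps\le\eps_2$ and
\begin{equation}\label{eq:data}
\kappa_0\one_{|v|\le1}\le f_{\rm in}\le K_0\la v\ra^{-9},\qquad\lla f_{\rm in}\rra=1,
\end{equation}
then \eqref{eq:VPL}--\eqref{eq:BC} has a solution $f\in\GG_{K,\kappa}$ on $(0,\infty)\times\OO$ with $f(0)=f_{\rm in}$.
\end{theo}

No regularity or compatibility condition is imposed on $f_{\rm in}$. We do not address uniqueness for this Cauchy problem, but the next theorem applies to every admissible solution.

\begin{theo}[Long time behavior]\label{theo:decay}
For any $K,\kappa>0$, there are $\eps_1,c,C>0$ such that, for $\eps\le\eps_1$, every global solution $f\in\GG_{K,\kappa}$ of mass one satisfies
\begin{equation}\label{eq:decay}
\|f(t)-F_\eps\|_{L^2_3}\le Ce^{-c\,\eps^{1/3}t}\,\|f(0)-F_\eps\|_{L^2_3},\qquad\forall\,t\ge0 .
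\end{equation}
The order $\eps^{1/3}$ is optimal: there are $K_0,\kappa_0,c'>0$ such that, for each small $\eps$, one of the solutions of Theorem~\ref{theo:global} satisfies $\|f(t)-F_\eps\|_{L^2_3}\ge c'\|f(0)-F_\eps\|_{L^2_3}>0$ at some time $t\ge c'\eps^{-1/3}$.
\end{theo}

The rate is much larger than the collision frequency $\eps$. Relaxation is limited by the slow particles, which need a time $\eps^{-1/3}$ to gain a speed $\eps^{1/3}$ by diffusion and reach the wall. The same scale governs enhanced dissipation on the torus \cite{CLN}.

\smallskip
The collision term is a singular perturbation, and the proofs rest on three estimates which survive the limit $\eps\to0$.

The first one is a Doeblin condition for the operator $\KK$ which maps the flux emitted by the wall to the flux it receives. As in \cite{CGMM}, it comes from the Harnack inequality. Here that inequality is only available in tubes of width $\sqrt\eps$ around the free trajectories. The powers of $\eps$ cancel after integration over the velocities of emission and of arrival.

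The other two estimates control the term $\eps\Div_v(A[h]\nabla_vF_\eps)$ in the equation on $h=f-F_\eps$. We use no pointwise bound on $\nabla_vF_\eps$. We show instead that the dissipation $W(x)=\eps\int|\nabla_vF_\eps|^2\la v\ra^9dv$ is small in a Morrey space, and that this is enough to bound $\int W|A[h]|^2$ by the energy of $h$.

\subsection{Organization of the paper}
Sections~\ref{sec:apriori} to~\ref{sec:linear} concern the linear equation with frozen coefficients. We derive weighted estimates in Section~\ref{sec:apriori}, compare with the free flow in Section~\ref{sec:free}, prove the Doeblin condition in Section~\ref{sec:doeblin}, and treat the reflection law in Section~\ref{sec:linear}. The nonlinear solutions are built in Section~\ref{sec:existence}. Section~\ref{sec:morrey} contains the Morrey estimate, and Section~\ref{sec:decay} the averaging inequality and the proof of Theorem~\ref{theo:decay}.

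\section{Weighted a priori estimates for the inflow problem}\label{sec:apriori}

Until the end of Section~\ref{sec:linear}, we fix $g\in\GG_{K,\kappa}$, defined for all $t\in\R$. A function given only for $t>0$ is extended evenly. The constants $c,C$ depend on $\Omega,\Theta,\mathfrak e,K,\kappa$, and $\eps$ is always assumed small in terms of these data. \emph{The constants $c_0,C_0$ depend on $\Omega$ and $\Theta$ only.} This distinction is what closes the fixed point arguments. We set
\[
\lambda:=\eps^{1/3},\qquad\varsigma(v):=|v|+\lambda,\qquad\beps:=\eps^{1/45},\qquad\TT:=\partial_t+v\cdot\nabla_x,\qquad\LL=\LL_g:=\TT-\eps\CCC_g ,
\]
and we drop the argument $g$ of $A,b,E,B$. Since $\Div_vb=-8\pi g$, the operator $\LL$ and its formal adjoint act on smooth functions by
\[
\LL\phi=\TT\phi-\eps(A:\nabla_v^2\phi-E\cdot\nabla_v\phi+8\pi g\phi),\qquad
\LL^*\varphi=-\TT\varphi-\eps(A:\nabla_v^2\varphi+(2b+E)\cdot\nabla_v\varphi).
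\]

\subsection{Coefficients, traces and interior regularity}\label{sec:known}

The following bounds are classical, see for instance \cite{CSS}.

\begin{lem}\label{lem:coeff}
Define the symmetric matrix $\bar A(v)$ by $\xi\cdot\bar A\xi:=\la v\ra^{-3}(|\xi|^2+|\xi\wedge v|^2)$. Then $c\bar A\le A\le C\bar A$ and $|b|+|E|\le C$. In particular $c\la v\ra^{-3}I\le A\le C\la v\ra^{-1}I$, and $c\bar A(v)\le A(t,x,w)\le C\bar A(v)$ if $|w-v|\le1$.
\end{lem}

\begin{proof}
We have $\xi\cdot A\xi=\int|\xi\wedge(v-v_*)|^2|v-v_*|^{-3}g(v_*)dv_*$. This is bounded by $C|\xi|^2$, and for $|v|\ge2$ the upper bound follows by splitting the integral at $|v_*|=|v|/2$. There are $r,R$, depending on $K,\kappa$, such that $g$ has mass at least $\kappa/4$ in the part of $B_R$ at distance more than $r$ from the line $v+\R\xi$. On that set $|\xi\wedge(v-v_*)|\ge\max(r|\xi|,|\xi\wedge v|-R|\xi|)$, which gives the lower bound. Finally $|b|\le2|v|^{-2}*g$, and $E$ is bounded by the $W^{2,p}$ estimate for the Dirichlet problem.
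\end{proof}

We use the trace theory of \cite{Mischler}, in the form of \cite[Theorem~3.1]{CGMM} and \cite[Theorem~2.8]{CM}. Assume that $\LL u=S+\Div_vG$ on $(t_0,t_1)\times\OO$, where, on bounded sets, $u$ is bounded and $\nabla_vu,S,G$ are square integrable. Then $u\in C([t_0,t_1];L^2_{\rm loc}(\bar\OO))$, it has a trace $\gamma u$ which inherits its pointwise bounds, and
\begin{multline}\label{eq:Green}
\Bigl[\int_\OO\Phi(u)\varphi\Bigr]_{t_0}^{t_1}+\int_\Gamma\Phi(\gamma u)\varphi\,n_x\cdot v+\iint\bigl\{\Phi(u)\LL^*\varphi+\eps\Phi''(u)\varphi\,A\nabla_vu\cdot\nabla_vu\bigr\}\\
=\iint\bigl\{S\Phi'(u)\varphi-G\cdot\nabla_v(\Phi'(u)\varphi)+8\pi\eps g\,(u\Phi'(u)-\Phi(u))\varphi\bigr\}
\end{multline}
for $\Phi\in C^2(\R)$ and for compactly supported $\varphi$ which are $C^1$ up to the boundary and $C^2$ in $v$. Whenever we use a test function without compact support in $v$, the formula is justified by a cutoff and by the decay of $\Phi(u)$. For unbounded $u\in L^2$, \eqref{eq:Green} still holds if $\Phi''$ has compact support.

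\begin{theo}[\cite{GIMV,GM}]\label{theo:interior}
Consider weak solutions of
\[
\partial_su+V\cdot\nabla_Xu=\Div_V(\mathsf A\nabla_Vu)+\mathsf B\cdot\nabla_Vu+\mathsf c\,u,
\]
with measurable coefficients such that $\Lambda^{-1}I\le\mathsf A\le\Lambda I$ and $|\mathsf B|+|\mathsf c|\le\Lambda$.

(1) There are $\alpha_0,C>0$, depending on $\Lambda$, such that any bounded solution in $(-1,0]\times B_1\times B_1$ has a $C^{\alpha_0}$ norm at most $C\|u\|_{L^\infty}$ on $(-1/4,0]\times B_{1/8}\times B_{1/2}$.

(2) For $s_0<s_1<s_2<s_3$ and $R>0$, there are $R',C$, depending on $\Lambda$, $R$ and the differences $s_i-s_j$, such that any nonnegative solution in $(s_0,s_3)\times B_{R'}\times B_{R'}$ satisfies $\sup_{B_R\times B_R}u(s_1)\le C\inf_{B_R\times B_R}u(s_2)$.
\end{theo}

Part (1) is \cite[Theorem~3]{GIMV}. Part (2) is the local Harnack inequality of \cite[Theorem~5 and Proposition~12]{GM}, iterated along the chains of \cite{AEP}. The term $\mathsf cu$ is handled by multiplying by $e^{\pm\Lambda s}$, as in \cite[Section~6]{CGMM}.

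\subsection{Twisted weights}

We combine a multiplier of Lions-Perthame type \cite{LP}, as used in \cite{CM,CGMM}, with a concave bump at the scale $|v|\sim\lambda$.

\begin{lem}\label{lem:beta}
There are smooth functions $\beta_\pm(x,v)$ such that, on $\bar\OO$,
\begin{equation}\label{eq:beta}
|\beta_\pm|\le\tfrac14,\qquad|\nabla_v\beta_\pm|\le C/\varsigma,\qquad\pm v\cdot\nabla_x\beta_\pm-\eps A:\nabla_v^2\beta_\pm\ge c\,\varsigma .
\end{equation}
For $\omega=\la v\ra^j$ with $|j|\le9$, and for $\omega=e^{-|v|^2/(2\Theta^*)}$, we have
\begin{equation}\label{eq:super}
\LL((1+\beta_+)\omega)\ge c\,\varsigma\omega,\qquad\LL^*((1+\beta_-)\omega)\ge c\,\varsigma\omega .
\end{equation}
\end{lem}

\begin{proof}
Let $p:=v/(L_2\lambda)$ and $\psi_\pm:=\pm x\cdot p/\la p\ra+L_1\la p\ra^{-2}$. Then
\[
\pm v\cdot\nabla_x\psi_\pm-\eps A:\nabla_v^2\psi_\pm=\lambda\bigl(L_2|p|^2/\la p\ra-L_2^{-2}A:\nabla_p^2\psi_\pm\bigr).
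\]
If $|p|\le1/4$, we have $\nabla_p^2\la p\ra^{-2}\le-I$, and $A\ge cI$ because $|v|\le1$ for small $\eps$. We fix $L_1$ so that $-A:\nabla_p^2\psi_\pm\ge1$ there. If $|p|\ge1/4$, the parenthesis is at least $L_2|p|/5-C(1+L_1)L_2^{-2}$, which exceeds $L_2|p|/10$ for a large fixed $L_2$. Thus \eqref{eq:beta} holds for a small multiple $\beta_\pm$ of $\psi_\pm$. The remaining terms in \eqref{eq:super} are bounded by $C\eps(\varsigma^{-1}+\la v\ra)\omega\le C\lambda\varsigma\omega$, by Lemma~\ref{lem:coeff}.
\end{proof}

Let $U$ be the sum of a solution of $\LL u=0$ and of a smooth function. Assume that $U_+\in L^\infty_tL^1(\OO)$, that $\LL U\le0$ on $\{U>0\}$, and that $\gamma U\le0$ on $\Gamma_-$. We take $\varphi=1+\beta_-$ in \eqref{eq:Green}, and convex functions $\Phi$ which vanish on $\R_-$ and converge to $s_+$. We get
\begin{equation}\label{eq:Kato}
\frac d{dt}\int_\OO U_+(1+\beta_-)\le-c\int_\OO\varsigma\,U_+ .
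\end{equation}
This gives the \emph{comparison principle}: $U\le0$ on $(t_0,t_1)$ if $U(t_0)\le0$. Since $\varsigma\ge\lambda$, it also holds for $t_0=-\infty$, without initial condition.

On a given time interval, we define
\[
\EE(u):=\sup_t\|u(t)\|^2_{L^2_3}+\iint\bigl(\varsigma u^2\la v\ra^6+\eps|\nabla_vu|^2\la v\ra^3\bigr)+\int_\Gamma(\gamma u)^2\la v\ra^6|n_x\cdot v|,\qquad\|G\|_*^2:=\iint|G|^2\la v\ra^9 .
\]
As $|v|^{\pm1}\la v\ra^{-6}$ are integrable, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:fluxmass}
\|\widetilde u\|^2_{L^2_{t,x}}+\|\lla u\rra\|^2_{L^2_t}\le C\,\EE(u).
\end{equation}

\begin{prop}\label{prop:inflow}
Let $\LL u=0$ on $(t_0,t_1)\times\OO$. In (1) and (2) we allow $t_0=-\infty$, and the condition at time $t_0$ is then void.

(1) Let $\omega$ be $\la v\ra^{-9}$ or $e^{-|v|^2/(2\Theta^*)}$. If $|u|\le\omega$ on $\Gamma_-$ and at time $t_0$, then $|u|\le2\omega$.

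(2) Let $R\in\{1,2\}$. If $u\ge\one_{|v|\le R}$ on $\Gamma_-$ and at time $t_0$, then $u\ge\frac14\one_{|v|\le R/2}$.

(3) If $u=0$ on $\Gamma_-$ and $|u(t_0)|\le\la v\ra^{-9}$, then $\|u(t)\|_{L^1}\le C\la t-t_0\ra^{-3}$.

(4) If instead $u\in\XX$ solves $\LL u=\sqrt\eps\Div_vG$, then
\[
\EE(u)\le C\Bigl(\|u(t_0)\|_{L^2_3}^2+\|G\|_*^2+\int_{\Gamma_-}(\gamma u)^2\la v\ra^6|n_x\cdot v|\Bigr).
\]
\end{prop}

\begin{proof}
For (1), compare $\pm u$ with $\frac43(1+\beta_+)\omega$. For (2), we first have $u\ge0$. We then compare $u$ with $\phi:=\frac34-\beta_+-|v|^2/R^2$, which satisfies $\LL\phi\le-c\lambda+C\eps\le0$ on $\{\phi>0\}$.

For (3), the bound $|u|\le2$ gives $\|u\|_{L^1}\le Cr^3+r^{-1}\int\varsigma|u|$ for all $r>0$. By \eqref{eq:Kato}, the quantity $y:=\int|u|(1+\beta_-)$ thus satisfies $y'\le-cy^{4/3}$.

For (4), take $\Phi(s)=s^2$ and $\varphi=(1+\beta_-)\la v\ra^6$ in \eqref{eq:Green}, and use \eqref{eq:super} and $A\ge c\la v\ra^{-3}I$. Since $\sqrt\eps|\nabla_v\varphi|\le C\sqrt\varsigma\,\varphi$, the terms containing $G$ are absorbed by Young's inequality. The last term of \eqref{eq:Green} is absorbed because $\eps\le\lambda^2\varsigma$.
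\end{proof}

For initial and incoming data bounded by $C\la v\ra^{-9}$, Lions' theorem provides a solution of $\LL u=0$ with $\la v\ra^3u\in L^\infty_tL^2$ and $\la v\ra^3A^{1/2}\nabla_vu\in L^2$, as in Step~1 of the proof of \cite[Proposition~3.3]{CGMM}. The comparison principle applies to it, so it is unique and belongs to $\XX$. Letting $t_0\to-\infty$, we find for each $\nu\in L^\infty(\R\times\partial\Omega)$ a unique $\PP\nu\in\XX$ such that
\[
\LL\,\PP\nu=0\ \hbox{ on }\R\times\OO,\qquad\gamma\PP\nu=\nu\,\MMM_x\ \hbox{ on }\Gamma_- .
\]
We define the \emph{flux operator} by $\KK\nu:=\widetilde{\PP\nu}$. The operators $\PP$ and $\KK$ are positive. They are also causal, meaning that their values up to time $t$ depend only on $\nu$ up to time $t$. Proposition~\ref{prop:inflow} gives
\begin{equation}\label{eq:P1}
c_0\one_{|v|\le1}\le\PP1\le C_0e^{-|v|^2/(2\Theta^*)} .
\end{equation}

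\section{Comparison with the free flow}\label{sec:free}

\subsection{Localization in tubes}

For $z=(t,x,v)$, $T>0$ and $0<\sigma\le1$, we set
\begin{equation}\label{eq:q}
q(s,y,w):=|w-v|^2+T^{-2}|y-x+(t-s)w|^2,
\end{equation}
and we call \emph{tube} the set $\{t-T\le s\le t,\ q\le\sigma^2\}$. We have $\TT q=0$ and, in the tube,
\[
|w-v|\le\sigma,\qquad|y-x+(t-s)v|\le2T\sigma,\qquad|\nabla_wq|+|\nabla_w^2q|\le C_0 .
\]
The \emph{bottom} of the tube is its section at time $t-T$. Its \emph{entry set} is its intersection with $\Gamma_-\cup(\{t-T\}\times\OO)$. Below, $z$ is either an interior point, where solutions are continuous by Theorem~\ref{theo:interior}, or a Lebesgue point of the trace on $\Gamma_+$.

\begin{lem}\label{lem:tube}
Let $u\in\XX$ solve $\LL u=0$ on $(t-T,t)\times\OO$.

(1) If $u\ge0$, and $u\ge m\ge0$ on the entry set, then $u(z)\ge m(1-C\eps T/\sigma^2)$.

(2) If $|u|,|m|\le M$, and $|u-m|\le\theta$ on the entry set, then $|u(z)-m|\le\theta+CM\eps T/\sigma^2$.
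\end{lem}

\begin{proof}
Let $\psi:=\sigma^{-2}(q+C_1\eps(s-t+T))$. If $C_1$ is large, we have in the tube
\[
\TT\psi-\eps(A:\nabla_w^2\psi-E\cdot\nabla_w\psi)\ge8\pi K\eps,
\]
while $\psi\ge1$ outside. The comparison principle applies to $U=m(1-\psi)-u$ in case (1), and to $U=\pm(u-m)-\theta-2M\psi$ in case (2), since $\{U>0\}$ lies in the tube. The inequality $U\le0$ passes to the trace, and then to its Lebesgue points.
\end{proof}

\subsection{Convergence to the free molecular flow}

\begin{lem}\label{lem:bad}
For $x\in\bar\Omega$ and small $\eta>0$, let $\mathcal B_\eta(x)$ be the set of $\xi\in\mathbb S^2$ such that the line $x+\R\xi$ passes within distance $\eta^2$ of a point $y\in\partial\Omega$ with $|n_y\cdot\xi|\le\eta$. Then $|\mathcal B_\eta(x)|\le C_0\eta^{1/3}$.
\end{lem}

\begin{proof}
Let $\rho:=\eta^{1/3}$. The normal varies by $O(\rho)$ on $\partial\Omega\cap \bar B(x,\rho)$, so the points $y$ of this set contribute a band of area $O(\rho)$.

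Cover the rest of $\partial\Omega$ by $O(\eta^{-2})$ balls $B(y_i,\eta)$, with $y_i\in\partial\Omega$ and $\ell_i:=|y_i-x|\ge\rho/2$. Let $\xi$ be associated with $y\in B(y_i,\eta)$. Up to the sign of $\xi$, there is $s>0$ such that $p:=x+s\xi$ satisfies $|p-y|\le\eta^2$. Then $|s-\ell_i|\le|p-y_i|\le2\eta$, $n_{y_i}\cdot(p-y_i)=O(\eta^2)$ and $n_{y_i}\cdot\xi=O(\eta)$. Therefore the vector
\[
\ell_i\xi-(y_i-x)=(\ell_i-s)\xi+p-y_i
\]
has norm $O(\eta)$, and its component along $n_{y_i}$ is $O(\eta^2)$. As $\xi$ is almost orthogonal to $n_{y_i}$, it lies in a set of area $O(\eta^3/\rho^2)$. The total area is $O(\rho+\eta/\rho^2)$.
\end{proof}

\begin{prop}\label{prop:free}
We have
\begin{equation}\label{eq:free}
\sup_{t,x}\int|\PP1-\FFF|\la v\ra^4dv+\|\KK1-1\|_{L^\infty}\le C\beps .
\end{equation}
\end{prop}

\begin{proof}
Let $\eta:=\eps^{1/10}$. Consider $(x,v)\in\OO\cup\Sigma_+$ with $\eta\le|v|\le1/\eta$ and $\xi:=v/|v|\notin\mathcal B_\eta(x)$, and set $d(s):=\delta(x-s\xi)$. Where $|d|\le\eta^2$, we have $|d'|=|n\cdot\xi|>\eta$. Hence $\{|d|\le\eta^2\}$ is a union of disjoint intervals of length at most $2\eta$, on each of which $d$ goes monotonically from $\mp\eta^2$ to $\pm\eta^2$.

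Let $I_b$ be the interval which contains $|x-x_b|$, and let $s_1$ be its right endpoint, so that $d(s_1)=-\eta^2$. Since $d>0$ on $(0,|x-x_b|)$, at most one other interval meets $[0,s_1]$. That interval contains $0$, and $n\cdot\xi>\eta$ on it.

Take the tube with $T=s_1/|v|\le C_0/\eta$ and $\sigma=\eta^4$. Its spatial radius is $O(\eta^3)$, so its bottom lies outside $\OO$. It can meet $\Gamma$ only along the two intervals above, and along the second one it meets only $\Gamma_+$. Thus $|y-x_b|\le3\eta$ on the entry set. As $(y,w)\mapsto\MMM_y(w)$ is Lipschitz, Lemma~\ref{lem:tube}(2) gives
\[
|\PP1-\FFF|(t,x,v)\le C\eta+C\eps\eta^{-9}\le C\eta .
\]
For all velocities we also have $|\PP1-\FFF|\le C\la v\ra^{-9}$. By Lemma~\ref{lem:bad}, the integral in \eqref{eq:free} is at most $C\eta^{1/3}+C\int\min(\eta,\la v\ra^{-9})\la v\ra^4dv\le C\eta^{2/9}=C\beps$. The same bound holds on $\Gamma_+$, and \eqref{eq:Sone} gives the estimate on $\KK1$.
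\end{proof}

\begin{lem}\label{lem:initial}
Let $\LL u=0$ for $t>0$, with $u=0$ on $\Gamma_-$ and $\kappa_0\one_{|v|\le1}\le u(0)\le K_0\la v\ra^{-9}$. Then
\[
\kappa_0\bigl(c_0\la t\ra^{-4}-C\beps\bigr)\le\widetilde u(t,x)\le K_0\bigl(C_0\la t\ra^{-4}+C\beps\bigr).
\]
\end{lem}

\begin{proof}
Again $\eta:=\eps^{1/10}$. We have $0\le u\le2K_0\la v\ra^{-9}$. If $|v|\ge\max(\eta,(D+2)/t)$, the tube with $T=(D+2)/|v|$ and $\sigma=\min(1,1/(2T))$ has its bottom outside $\OO$. Lemma~\ref{lem:tube}(2) then gives $\gamma u\le CK_0\eta^7$. The upper bound follows by integration in $v$.

The lower bound is trivial for $t\ge1/\eta$. Let $t\le1/\eta$, and let $r_0\le1/2$ be such that $|n_y-n_x|\le1/4$ for boundary points with $|y-x|\le2r_0$. Set $\rho:=r_0/\la t\ra$ and take $|v|\le\rho$ with $n_x\cdot v\ge\rho/2$. The tube with $T=t$ and $\sigma=\rho/8$ stays in $\{|y-x|\le2r_0,\ |w|\le1\}$ and does not meet $\Gamma_-$. Lemma~\ref{lem:tube}(1) gives $\gamma u\ge\kappa_0/2$, and we integrate over these velocities.
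\end{proof}

\section{A uniform Doeblin condition}\label{sec:doeblin}

For $T\ge1$, we define the averaging operator
\[
\Pi_T\nu(t):=\frac1{T|\partial\Omega|}\int_{t-1-T}^{t-1}\int_{\partial\Omega}\nu .
\]

\begin{theo}\label{theo:Doeblin}
There is an integer $N=N(\Omega)$ such that $\bar\KK:=\frac1N\sum_{k=1}^N\KK^k$ has the following property. For each $T\ge1$, there is $\vartheta_T\in(0,1)$, independent of $\eps$ and of $g\in\GG_{K,\kappa}$, such that $\bar\KK\nu\ge\vartheta_T\Pi_T\nu$ for all $\nu\ge0$ and all sufficiently small $\eps$.
\end{theo}

We say that two boundary points \emph{see each other} if the open segment joining them lies in $\Omega$ and is transversal to $\partial\Omega$ at both ends. This relation is open and symmetric. Chains of such points are a classical tool for stochastic billiards \cite{Evans,Bernou}.

\begin{lem}\label{lem:onestep}
Let $O,O'$ be open subsets of $\partial\Omega$ such that every point of $\bar O$ sees every point of $\bar O'$, and let $0<\tau_0<\tau_1$. For some $c>0$, all small $\eps$ and all $\nu\ge0$,
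\[
\KK\nu(t,x)\ge c\int_{t-\tau_1}^{t-\tau_0}\int_{O'}\nu\qquad\hbox{for a.e. }(t,x)\in\R\times O .
\]
\end{lem}

\begin{proof}
For $(x,y,\tau)\in\bar O\times\bar O'\times[\tau_0,\tau_1]$, let $v^*:=(x-y)/\tau$. By compactness, there are $\theta\in(0,\tau_0/4)$ and $d>0$ such that the $d$-neighborhood of $(x-rv^*,v^*)$
\begin{itemize}
\item[(a)] does not meet $\Sigma_-$ if $0\le r\le\theta$,
\item[(b)] is contained in $\OO$ if $\theta/4\le r\le\tau-\theta$,
\item[(c)] does not meet $\Sigma_+$ if $|r-\tau|\le\theta$.
\end{itemize}
Let $u:=\PP\nu$ and $\sigma:=L\sqrt\eps$, with a large fixed $L$. For $z=(t,x,v)\in\Gamma_+$ with $x\in O$, define $q$ by \eqref{eq:q} with $T=2\tau_1$, and set
\[
I(z):=\int_{t-\tau_1}^{t-\tau_0}\int_{O'}\int_{\R^3}\nu(s,y)\,\one_{q\le\sigma^2/4}\,dw\,dy\,ds .
\]
We claim that $\gamma u(z)\ge c\sigma^{-6}I(z)$. We may assume $I(z)>0$, so that $|v-v^*|\le C\sigma$ for some $(y,\tau)$ as above. The map $(x,y,\tau)\mapsto(x,v^*)$ is continuous and injective on a compact set. Hence, for small $\eps$, we have $|t-s-\tau|\le\theta$ on the whole domain of $I(z)$. There also $-\MMM_y(w)\,n_y\cdot w\ge c$.

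\smallskip\noindent
\textit{Step 1. The emitted mass stays in the tube.} Let $\varphi:=(1-\sigma^{-2}(q+C_1\eps(t-s)))_+^3$. By convexity of the cube, $\LL^*\varphi\le0$ for large $C_1$. For large $L$, we have $\varphi\ge1/8$ on the domain of $I(z)$. We apply \eqref{eq:Green} with $\Phi(s)=s$ between the times $t-\tau-\theta$ and $t-\theta$. By (b) and (c), $\varphi$ vanishes on $\Gamma_+$. Thus $\int(u\varphi)(t-\theta)\ge cI(z)$, and therefore
\[
\sup_{\{q\le\sigma^2\}}u(t-\theta)\ge c\sigma^{-6}I(z).
\]

\noindent
\textit{Step 2. Harnack inequality.} Set $y=x-(t-s)v+\sqrt\eps X$ and $w=v+\sqrt\eps V$. By (b), for any fixed $R'$ and small $\eps$, the function $u$ solves the equation of Theorem~\ref{theo:interior} in $(t-2\theta,t-\theta/4)\times B_{R'}\times B_{R'}$. The coefficients are $\mathsf A=A$, $\mathsf B=-\sqrt\eps B$ and $\mathsf c=8\pi\eps g$, so $\Lambda$ is independent of $\eps$. Hence $u\ge c\sigma^{-6}I(z)$ on the bottom of the tube with parameters $z$, $\theta/2$, $\sigma$. By (a), this tube does not meet $\Gamma_-$. As $L$ is large, Lemma~\ref{lem:tube}(1) proves the claim.

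\smallskip\noindent
\textit{Step 3. Integration.} We have $n_x\cdot v\ge c$ when $I(z)>0$, so that $\KK\nu(t,x)\ge c\sigma^{-6}\int I(z)\,dv$. For given $(s,y)$, the inequality $q\le\sigma^2/4$ holds as soon as $v$ and $w$ are both within $\sigma/8$ of $(x-y)/(t-s)$. These pairs form a set of measure $c_0\sigma^6$, which concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:Doeblin}]
We first show that any two boundary points are joined by a chain in which consecutive points see each other. By Lemma~\ref{lem:bad}, each point sees another one. Being joined by a chain is thus an equivalence relation with open classes. Suppose that a class $S$ is not all of $\partial\Omega$, and let $x\in S$ and $y\in\partial\Omega\setminus S$ realize the distance between these two compact sets. The open segment $(x,y)$ avoids $\partial\Omega$ and is normal to it at both ends. By the Jordan-Brouwer theorem, the component of $\partial\Omega$ through $x$ has two sides. The connected set $\Omega$ lies on one of them, hence so do $y$ and the segment. The segment therefore lies in $\Omega$, and $x$ sees $y$. This is a contradiction.

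Given a chain $x_0,\dots,x_k$, $k\ge1$, choose neighborhoods $O_j$ of $x_j$ such that each pair $(O_j,O_{j+1})$ is as in Lemma~\ref{lem:onestep}. Finitely many of the sets $O_0\times O_k$ cover $\partial\Omega\times\partial\Omega$. Let $N$ be the largest corresponding $k$, and take $\tau_0=1/(2N)$, $\tau_1=T+2$. The $k$-fold convolution of $\one_{[\tau_0,\tau_1]}$ is bounded below on $[1,1+T]$. Iterating the lemma, we get $\KK^k\nu\ge c\int_{t-1-T}^{t-1}\int_{O_k}\nu$ on $O_0$. We conclude by summing over the cover.
\end{proof}

We record some consequences. We write $\vartheta:=\vartheta_1$, $\Pi:=\Pi_1$ and
\begin{equation}\label{eq:split}
\RR:=\bar\KK-\vartheta\Pi\ge0,\qquad\QQ:=\frac1N\sum_{k=1}^N\sum_{j=0}^{k-1}\KK^j,\qquad I-\bar\KK=\QQ(I-\KK)=(I-\KK)\QQ .
\end{equation}
If $\nu\ge0$ vanishes for $t<0$, then \eqref{eq:Green} with $\varphi=1$ gives $\iint\KK\nu\le\iint\nu$, so that $\iint\RR\nu\le(1-\vartheta)\iint\nu$. Moreover $\RR1\le1-\vartheta+C\beps$ by \eqref{eq:free}, and $(\RR\nu)^2\le\RR1\,\RR(\nu^2)$ for any $\nu$. Hence
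\begin{equation}\label{eq:R}
\|\RR\nu\|_{L^p}\le(1-\vartheta+C\beps)\|\nu\|_{L^p},\qquad\|\QQ\nu\|_{L^p}\le C\|\nu\|_{L^p}
\end{equation}
for $p=\infty$, and also for $p=2$ when the bounded function $\nu$ vanishes for $t<0$.

\section{The linear problem with diffuse reflection}\label{sec:linear}

\subsection{The steady state}

\begin{prop}\label{prop:linsteady}
If $g$ is independent of time, the equation $\LL F=0$ with the condition \eqref{eq:BC} has a unique steady solution of mass one. It satisfies
\[
c_0\one_{|v|\le1}\le F\le C_0e^{-|v|^2/(2\Theta^*)},\qquad\sup_x\int|F-F_0|\la v\ra^4dv\le C\beps .
\]
\end{prop}

\begin{proof}
By uniqueness, $\PP$ and $\KK$ preserve time independent functions. The steady solutions are the functions $\PP\mu$ with $\mu=\KK\mu\in L^\infty(\partial\Omega)$. By \eqref{eq:Green}, $\KK$ preserves the mean on $\partial\Omega$. On functions of mean zero we have $\bar\KK=\RR$, so \eqref{eq:split} and \eqref{eq:R} show that $I-\KK$ has there an inverse of norm at most $C$. The fixed points of $\KK$ are thus the multiples of $\mu:=1+(I-\KK)^{-1}(\KK1-1)$, and $\|\mu-1\|_{L^\infty}\le C\beps$. The bounds on $F=\PP\mu/\lla\PP\mu\rra$ follow from \eqref{eq:P1} and \eqref{eq:free}.
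\end{proof}

\subsection{Pointwise bounds for all times}

\begin{prop}\label{prop:linglobal}
Given $K_0,\kappa_0$, there are $K_1,\kappa_1>0$, which depend on $\Omega,\Theta,K_0,\kappa_0$ but not on $K,\kappa$, with the following property. If $\eps$ is small in terms of all the data and $f_{\rm in}$ satisfies \eqref{eq:data}, then the problem $\LL f=0$, \eqref{eq:BC}, $f(0)=f_{\rm in}$ has a unique global solution, and $f\in\GG_{K_1,\kappa_1}$.
\end{prop}

\begin{proof}
In this proof, $C$ may also depend on $K_0,\kappa_0$.

\smallskip\noindent
\textit{Step 1. Existence and uniqueness.} Let $u$ be the solution with initial datum $f_{\rm in}$ and zero inflow. We look for $f=u+\PP\mu$, where $\mu=0$ for $t<0$ and $\mu=\KK\mu+\widetilde u$ for $t>0$. On a finite interval $(0,t_1)$, we use the norm $\sup e^{-t}|\mu|$. By causality, the norm of $\bar\KK=\vartheta\Pi+\RR$ is at most $\vartheta e^{-1}+1-\vartheta+C\beps<1$. By \eqref{eq:split}, there is a unique solution $\mu=\sum_j\bar\KK^j\QQ\widetilde u\ge0$. Thus $f\ge0$, and $\lla f(t)\rra=1$.

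By \eqref{eq:P1}, Lemma~\ref{lem:initial} applies to $\PP\one_{t<0}$ as well as to $u$. Hence, with $m_+:=C_0K_0$ and $m_-:=c_0\kappa_0$,
\[
m_-\KK\one_{t<0}-C\beps\le\widetilde u\le m_+\KK\one_{t<0}+C\beps\qquad\hbox{for }t>0 .
\]
Let $\mu_\pm:=\mu+m_\pm\one_{t<0}$. Using \eqref{eq:free} for negative times, we get $\pm(\mu_\pm-\KK\mu_\pm)\le C\beps$ for all $t\in\R$. We apply $\QQ$ and obtain
\begin{equation}\label{eq:mupm}
\mu_+\le\bar\KK\mu_++C\beps,\qquad\mu_-\ge\bar\KK\mu_--C\beps .
\end{equation}

\noindent
\textit{Step 2. Upper bound.} Extend $n$ to a $C^1$ field on $\bar\Omega$. Test the equation with $(n_x\cdot v)_-^3\chi(v)$, where $\chi$ is a cutoff function equal to one on $B_1$. This function vanishes on $\Sigma_+$, and the collision term contributes $O(\eps)$. Since the mass is one, we find $\Pi\mu\le C_0$. By \eqref{eq:mupm} and \eqref{eq:R}, the finite number $M:=\sup_{t<t_1}\mu_+$ satisfies
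\[
M\le\vartheta(m_++C_0)+(1-\vartheta+C\beps)M+C\beps .
\]
So $M\le2(m_++C_0)$ for small $\eps$, a bound which involves neither $\vartheta$ nor $t_1$. Proposition~\ref{prop:inflow}(1) gives $f\le K_1\la v\ra^{-9}$.

\smallskip\noindent
\textit{Step 3. Lower bound.} Testing the equation with $x\cdot v/\la v\ra$ on an interval $I\subset\R_+$, we get
\[
\int_I\int_\OO f\frac{|v|^2}{\la v\ra}\le C_0+C_0\int_I\int_{\partial\Omega}\mu+C\eps|I| .
\]
As $f\le K_1$ has mass one, the left-hand side is at least $c_1|I|$, with $c_1=c_1(\Omega,K_1)$. There is thus $T_0=T_0(\Omega,K_1)\ge1$ such that $\int_I\int_{\partial\Omega}\mu\ge1$ when $|I|=T_0$. With $T:=2T_0$, it follows that $\Pi_T\mu_-\ge c_2:=\min(m_-/2,(T|\partial\Omega|)^{-1})$ for all $t\in\R$. By Theorem~\ref{theo:Doeblin}, \eqref{eq:free} and \eqref{eq:mupm}, the number $m:=\inf\mu_-$ satisfies
\[
m\ge\vartheta_Tc_2+(1-\vartheta_T-C\beps)m-C\beps .
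\]
Hence $m\ge c_2/2$. Proposition~\ref{prop:inflow}(2) with $R=1$ gives $\int f\,dv\ge\kappa_1$.
\end{proof}

\subsection{A uniform energy estimate}

The next estimate plays the role of hypocoercivity. It does not rely on any knowledge of an invariant state.

\begin{prop}\label{prop:energy}
Let $h\in\XX$ solve $\LL h=\sqrt\eps\Div_vG$ and \eqref{eq:BC} on $(0,T)$, with $\lla h(t)\rra=0$ for all $t$. Then
\[
\EE(h)\le C\bigl(\|h(0)\|_{L^2_3}^2+\|G\|_*^2\bigr),
\]
with $C$ independent of $T$ and $\eps$.
\end{prop}

\begin{proof}
Let $Y^2:=\|h(0)\|_{L^2_3}^2+\|G\|_*^2$ and $\mu:=\widetilde h\,\one_{(0,T)}$. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of $L^2(\R\times\partial\Omega)$. By Proposition~\ref{prop:inflow}(4), it suffices to show that $\|\mu\|\le CY$. The function $u:=h-\PP\mu$ has zero inflow, so $\EE(u)\le CY^2$.

\smallskip\noindent
\textit{Step 1. The flux is close to its average.} On $(0,T)$ we have $\mu=\KK\mu+\widetilde u$. With $\zeta:=\Pi\mu$, this gives $\mu=\vartheta\zeta+\RR\mu+\QQ(\widetilde u\one_{(0,T)})$ there. We multiply by $\mu$ and use \eqref{eq:R} and \eqref{eq:fluxmass}. Since $\|\zeta\|\le\|\mu\|$, we obtain
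\begin{equation}\label{eq:fluct}
\|\mu-\zeta\|^2\le2(\mu-\zeta,\mu)\le C\beps\|\mu\|^2+CY\|\mu\| .
\end{equation}
We have $\zeta=k*\bar\mu$, where $k:=\one_{[1,2]}$ and $\bar\mu(t)$ is the mean of $\mu$ on $\partial\Omega$. The Fourier transform of $k$ satisfies $|\tau\hat k(\tau)|\le\min(|\tau|,2)\le C|1-\hat k(\tau)|$. Therefore
\begin{equation}\label{eq:zeta}
\|\zeta'\|\le C\|\bar\mu-\zeta\|\le C\|\mu-\zeta\| .
\end{equation}

\noindent
\textit{Step 2. The average is fixed by the mass.} For a fixed $t\in(0,T)$, the condition $\lla h(t)\rra=0$ reads
\[
-\zeta(t)\lla\PP1\rra(t)=\lla u\rra(t)+\lla\PP(\mu-\zeta)\rra(t)+\lla\PP(\zeta-\zeta(t))\rra(t),
\]
and $\lla\PP1\rra\ge c_0$ by \eqref{eq:P1}. By \eqref{eq:fluxmass} and Proposition~\ref{prop:inflow}(4), the first two terms on the right are bounded in $L^2(0,T)$ by $CY$ and $C\|\mu-\zeta\|$. For the last one, we write $|\zeta(s)-\zeta(t)|\le\int_{-\infty}^t|\zeta'(r)|\one_{s<r}\,dr$ for $s\le t$. By positivity, causality and Proposition~\ref{prop:inflow}(3), this term is at most
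\[
\int_{-\infty}^t|\zeta'(r)|\,\lla\PP\one_{(-\infty,r)}\rra(t)\,dr\le C\int_{-\infty}^t|\zeta'(r)|\la t-r\ra^{-3}dr .
\]
Young's inequality and \eqref{eq:zeta} give $\|\zeta\one_{(0,T)}\|\le CY+C\|\mu-\zeta\|$, and thus $\|\mu\|\le CY+C\|\mu-\zeta\|$. Together with \eqref{eq:fluct}, this yields $\|\mu\|\le CY$ for small $\eps$.
\end{proof}

\section{Existence for the nonlinear problem}\label{sec:existence}

As in \cite{CM}, we use a fixed point argument in a weak topology.

\begin{proof}[Proof of Theorem~\ref{theo:global}]
Take $(K,\kappa):=(\max(K_0,K_1),\min(\kappa_0,\kappa_1))$. The set $\GG_{K,\kappa}$ of functions on $\R_+\times\OO$ is nonempty and convex. It is compact and metrizable for the weak-$*$ topology of $L^\infty$. For small $\eps$, Proposition~\ref{prop:linglobal} defines a map $g\mapsto f$ from this set into itself. By the Schauder-Tychonoff theorem, we only have to check its continuity, for fixed $\eps$.

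Let $g_j\rightharpoonup g$. The coefficients $A[g_j]$, $b[g_j]$, $E[g_j]$ converge weakly-$*$ to those of $g$. By Theorem~\ref{theo:interior}(1), the solutions $f_j$ converge locally uniformly in the interior to some $f$, along a subsequence. By Proposition~\ref{prop:inflow}(4), $f\in\XX$. We may also assume that $\la v\ra^9\gamma f_j$ converges weakly-$*$. We can then pass to the limit in \eqref{eq:BC} and in
\[
\iint f_j\,\LL_{g_j}^*\varphi+\int_\Gamma\gamma f_j\,\varphi\,n_x\cdot v=\int_\OO f_{\rm in}\varphi(0),\qquad\varphi\in C_c^\infty([0,\infty)\times\bar\OO).
\]
So $f$ is the unique solution associated with $g$, and the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:steady}, existence part]
The pointwise bounds of Proposition~\ref{prop:linsteady} involve only $c_0$ and $C_0$. There are thus $K_*,\kappa_*$, depending on $\Omega$ and $\Theta$, such that the time independent elements of $\GG_{K_*,\kappa_*}$ form a nonempty set which is preserved by the map $g\mapsto F$, for small $\eps$. This map is continuous by the above argument. Any fixed point $F_\eps$ satisfies \eqref{eq:steady}.
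\end{proof}

\section{A Morrey estimate for the dissipation}\label{sec:morrey}

In this section $F:=F_\eps$ and $g=F$. For $x\in\Omega$, we define
\[
W(x):=\eps\int|\nabla_vF|^2\la v\ra^9dv,\qquad J(x):=\int v\,F^2\la v\ra^{12}dv,
\]
and we extend $W$ by zero outside $\Omega$. We will see that $W$ is controlled by $-\Div J$, so we first estimate the oscillation of $J$.

\subsection{Continuity of $J$ at small scales}

\begin{lem}\label{lem:J}
There is $N_2\ge2$ such that $|J(x)-J(x')|\le C\eta^{1/9}$ whenever $0<\eta\le\eps$ and $x,x'\in\Omega$ satisfy $|x-x'|\le\eta^{N_2}$.
\end{lem}

\begin{proof}
Throughout the proof, $|v|\le1/\eta$.

\smallskip\noindent
\textit{Step 1. Interior estimate.} We use the change of variables of \cite{CSS}. The matrix $\mathsf T:=(\eps\bar A(v))^{1/2}$ satisfies $\|\mathsf T\|\le1$ and $\|\mathsf T^{-1}\|\le C\eta^{-2}$. Assume that
\begin{equation}\label{eq:tau}
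0<\tau\le\eta^4,\qquad B(x-\theta v,\tau^{3/2})\subset\Omega\quad\hbox{for }0\le\theta\le\tau .
\end{equation}
The function $F(x+\tau sv+\tau^{3/2}\mathsf TX,\,v+\tau^{1/2}\mathsf TV)$ solves the equation of Theorem~\ref{theo:interior} in $(-1,0]\times B_1\times B_1$, with
\[
\mathsf A=\eps\mathsf T^{-1}A\mathsf T^{-1},\qquad\mathsf B=-\eps\tau^{1/2}\mathsf T^{-1}B,\qquad\mathsf c=8\pi\eps\tau F .
\]
By Lemma~\ref{lem:coeff}, $\Lambda$ is independent of $\eps,\eta,v$. Since $F$ is bounded, we obtain
\begin{equation}\label{eq:holder}
|F(x-\theta v+\xi,v)-F(x,v)|\le C\bigl(\theta/\tau+\eta^{-2}\tau^{-3/2}|\xi|\bigr)^{\alpha_0}
\end{equation}
for all $\theta\ge0$ and $\xi\in\R^3$ such that $x-\theta v+\xi\in\Omega$.

\smallskip\noindent
\textit{Step 2. Outgoing velocities.} Let $0<\delta(x)\le\eta$ and $n_x\cdot v\ge\eta$, and set $x_\theta:=x-\theta v$. For $\theta\le2\eta^4$, we have $\delta(x_\theta)\ge\theta\eta-C\theta^2\eta^{-2}\ge\theta\eta/2$. If $\theta\le\eta^5$, condition \eqref{eq:tau} thus holds at $x_\theta$ with $\tau=(\theta\eta/2)^{2/3}$. By \eqref{eq:holder},
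\[
|F(x_{2\theta},v)-F(x_\theta,v)|\le C(\theta\eta^{-2})^{\alpha_0/3},\qquad|F(x_\theta+\xi,v)-F(x_\theta,v)|\le C(\eta^{-3}|\xi|/\theta)^{\alpha_0}.
\]
Summing the first bound over $\theta/2,\theta/4,\dots$, we get $|F(x,v)-F(x_\theta,v)|\le C(\theta\eta^{-2})^{\alpha_0/3}$. We choose $\theta=\eta^{N_1/2}$, with $N_1\ge10$ large in terms of $\alpha_0$. If $x'$ satisfies the same conditions as $x$, we find
\begin{equation}\label{eq:out}
|F(x,v)-F(x',v)|\le C\eta\qquad\hbox{for }|x-x'|\le\eta^{N_1}.
\end{equation}
As $\eta$ is arbitrarily small, $F$ extends continuously to $\Sigma_+$, and \eqref{eq:out} holds for its trace. Integrating in $v$, with $F\le C\la v\ra^{-9}$, we deduce
\begin{equation}\label{eq:fluxholder}
|\widetilde F(y)-\widetilde F(y')|\le C\eta^{1/2}\qquad\hbox{for }y,y'\in\partial\Omega,\ |y-y'|\le\eta^{N_1}.
\end{equation}

\noindent
\textit{Step 3. Incoming velocities.} Let $d:=\eta^{N_1+3}$, $0<\delta(x)\le d$ and $n_x\cdot v\le-\eta$, and let $\bar x\in\partial\Omega$ satisfy $|\bar x-x|\le2d$. Consider the tube with $T=2d/\eta$ and $\sigma=\eta/8$. On its bottom,
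\[
\delta(y)\le d-T\eta+CT^2\eta^{-2}+2T\sigma=-d/2+Cd^2\eta^{-4}<0 .
\]
The tube stays within distance $\eta^{N_1}$ of $\bar x$, and $\eps T/\sigma^2\le C\eta$. By \eqref{eq:BC}, \eqref{eq:fluxholder} and Lemma~\ref{lem:tube}(2),
\begin{equation}\label{eq:in}
|F(x,v)-\widetilde F(\bar x)\MMM_{\bar x}(v)|\le C\eta^{1/2}.
\end{equation}

\noindent
\textit{Step 4. Conclusion.} Let $|x-x'|\le\eta^{N_2}$, with $N_2\ge N_1+4$. If $\delta(x)\ge d/2$, we use \eqref{eq:holder} with $\tau=\eta d/4$ and $\theta=0$. This gives $|F(x,v)-F(x',v)|\le C\eta^{1/2}$ for large $N_2$. If $\delta(x)<d/2$, the same bound holds for $|n_x\cdot v|\ge2\eta$, by \eqref{eq:out} and \eqref{eq:in}. In both cases,
\[
|J(x)-J(x')|\le C\int|F(x,v)-F(x',v)|\la v\ra^4dv\le C\eta+C\int\min(\eta^{1/2},\la v\ra^{-9})\la v\ra^4dv\le C\eta^{1/9}.\qedhere
\]
\end{proof}

\subsection{The estimate on balls}

\begin{prop}\label{prop:Morrey}
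There is $\alpha\in(0,1/240]$, independent of $\eps$, such that
\[
\int_{B(x_0,r)}W\,dx\le C\eps^{1/60}r^{2+\alpha},\qquad\forall\,x_0\in\R^3,\ r>0 .
\]
\end{prop}

\begin{proof}
We may assume $r\le D$. Take $\Phi(s)=s^2$ and $\varphi=\chi(x)\la v\ra^{12}$ in \eqref{eq:Green}, with $0\le\chi\in C_c^1(\Omega)$. Since $A\ge c\la v\ra^{-3}I$, we get
\[
c\int W\chi\le\int J\cdot\nabla\chi+C\eps\int\chi .
\]
We may subtract from $J$ any bounded field $J^\sharp$ which is divergence free in $\Omega$. Let $\chi$ be the product of a cutoff between $B(x_0,r)$ and $B(x_0,2r)$ and of a cutoff between $\{\delta>2s\}$ and $\{\delta>s\}$. Then $\|\nabla\chi\|_{L^1}\le Cr^2$ uniformly as $s\to0$, and therefore
\[
\int_{B(x_0,r)}W\le Cr^2\|J-J^\sharp\|_{L^\infty(\Omega\cap B(x_0,2r))}+C\eps r^3 .
\]
Let $\alpha:=1/(180N_2)$. If $4r\ge\eps^{N_2}$, we choose $J^\sharp:=\int vF_0^2\la v\ra^{12}dv$, which is divergence free because $F_0$ is constant along free trajectories. By \eqref{eq:steady}, the norm is at most $C\eps^{1/45}\le C\eps^{1/60}r^\alpha$. If $4r<\eps^{N_2}$, we choose for $J^\sharp$ the value of $J$ at a point of $\Omega\cap B(x_0,2r)$. By Lemma~\ref{lem:J}, the norm is at most $Cr^{1/(9N_2)}\le C\eps^{1/60}r^\alpha$.
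\end{proof}

\section{Long time behavior}\label{sec:decay}

\subsection{A weighted averaging inequality}

Velocity averages of free solutions gain half a derivative \cite{GLPS}, and $H^{1/2}(\R^3)$ embeds in $L^2(W)$ under a Morrey condition of any order above two \cite{Adams}. The next lemma achieves the same effect up to the boundary, for a singular kernel and with a small loss in $\eps$. We prove it with a multiplier.

\begin{lem}\label{lem:average}
Let $\alpha\in(0,1/2]$, and let $W\ge0$ be compactly supported, with $\int_{B(x_0,r)}W\le r^{2+\alpha}$ for all balls. If $g\in\GG_{K,\kappa}$ and $h\in\XX$ solves $\LL_gh=\sqrt\eps\Div_vG$ on $(0,T)$, then
\[
\int_0^T\!\!\int_\Omega W\,\sup_v|A[h]|^2\,dx\,dt\le C_\alpha\,\eps^{-2\alpha}\bigl(\EE(h)+\|G\|_*^2\bigr).
\]
\end{lem}

\begin{proof}
By mollification and Fatou's lemma, we may assume that $W$ is smooth. We set $p:=1/(1-\alpha)\in(1,2]$.

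\smallskip\noindent
\textit{Step 1. The multiplier.} Let $W_s$ be the convolution of $W$ with the centered Gaussian density of covariance $\frac23\eps s^3I$, so that $\partial_sW_s=\eps s^2\Delta W_s$. Define
\[
m(x,v):=\int_0^\infty e^{-\lambda s}W_s(x+sv)\,ds .
\]
This function is nonnegative, with bounded derivatives. As $\partial_s[W_s(x+sv)]=(v\cdot\nabla_x+\eps\Delta_v)[W_s(x+sv)]$, it solves
\begin{equation}\label{eq:m}
\lambda m-v\cdot\nabla_xm-\eps\Delta_vm=W .
\end{equation}
Fix $x,v$ and let $\psi(w):=|v-w|^{-2}\la w\ra^{-3}$, so that $\int\psi\le C$. The function $W_s$ satisfies the same condition on balls as $W$. The integral of $w\mapsto W_s(x+sw)$ over a ball of radius $R$ is thus at most $s^{\alpha-1}R^{2+\alpha}$. Since $\psi\le|v-w|^{-2}\one_{|v-w|\le1}+\la w\ra^{-3}$, dyadic decompositions give
\[
\int W_s(x+sw)\psi(w)\,dw\le C_\alpha s^{\alpha-1},\qquad\|W_s\|_{L^\infty}\le C(\eps s^3)^{(\alpha-1)/2}.
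\]
By interpolation and Minkowski's inequality,
\[
\|m(x,\cdot)\|_{L^p(\psi\,dw)}\le C_\alpha\int_0^\infty e^{-\lambda s}s^{\alpha-1}(\eps s)^{-\alpha(1-\alpha)/2}ds\le C_\alpha\eps^{-\alpha}.
\]
Let $H:=\la v\ra^{3/2}h$. The Cauchy-Schwarz inequality now gives, uniformly in $v$,
\begin{equation}\label{eq:CS}
|A[h]|^2\le C\int(1+m)^p\psi\,dw\int\frac{H^2}{(1+m)^p}\,dw\le C_\alpha\eps^{-2\alpha}\int\frac{H^2}{(1+m)^p}\,dw .
\end{equation}

\noindent
\textit{Step 2. The multiplier identity.} We have $\TT h=\sqrt\eps\Div_vG'$, where
\begin{equation}\label{eq:G'}
G':=G+\sqrt\eps(A[g]\nabla_vh-B[g]h),\qquad\iint|G'|^2\la v\ra^3\le C\bigl(\EE(h)+\|G\|_*^2\bigr).
\end{equation}
Hence $\TT H=\sqrt\eps\Div_vG_1+S_1$, with $G_1:=\la v\ra^{3/2}G'$ and $|S_1|\le2\sqrt\eps|G_1|$.

The function $\phi(m):=1-(1+m)^{1-p}$ is concave, with $0\le\phi\le1$, $m\phi'\le1$ and $\phi'^2\le|\phi''|$. By \eqref{eq:m}, $\Psi:=\phi(m)$ satisfies
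\[
-v\cdot\nabla_x\Psi=\phi'(m)(W-\lambda m)+\eps\Delta_v\Psi+\eps|\phi''(m)||\nabla_vm|^2\ge\phi'(m)W-\lambda+\eps\Delta_v\Psi+\eps|\nabla_v\Psi|^2 .
\]
We multiply by $H^2$, use the Green formula for $\TT(H^2)$ on the left, and integrate the Laplacian by parts. We obtain
\begin{multline*}
\iint H^2\bigl(\phi'(m)W+\eps|\nabla_v\Psi|^2\bigr)\le\int_\OO H^2(0)+\int_\Gamma(\gamma H)^2|n_x\cdot v|+\iint\bigl(\lambda H^2+2|S_1H|\bigr)\\
+2\sqrt\eps\iint|G_1||\nabla_vH|+2\sqrt\eps\iint|H||\nabla_v\Psi|\bigl(|G_1|+\sqrt\eps|\nabla_vH|\bigr).
\end{multline*}
By Young's inequality, the factor $\sqrt\eps|H||\nabla_v\Psi|$ is absorbed on the left. All that remains is bounded by $C(\EE(h)+\|G\|_*^2)$, because $\eps\le\lambda\le\varsigma$. Since $\phi'(m)=(p-1)(1+m)^{-p}$, we conclude with \eqref{eq:CS}.
\end{proof}

\subsection{Proof of Theorem~\ref{theo:decay} and uniqueness}

\noindent
\textit{Step 1. The decay estimate.} The difference $h:=f-F_\eps$ has mass zero, satisfies \eqref{eq:BC}, and solves
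\[
\LL_fh=\sqrt\eps\Div_vG,\qquad G:=\sqrt\eps\bigl(A[h]\nabla_vF_\eps-B[h]F_\eps\bigr).
\]
We work on a bounded interval $(t_0,t_1)$. There $\|G\|_*$ is finite, since $A[h]$ and $B[h]$ are bounded and $W\in L^1$. The kernel of $b$ belongs to $L^1+L^2$, and $\|E[h]\|_{L^2(\Omega)}\le C\|h\|_{L^2_3}$. Thus $\int_\OO|B[h]|^2F_\eps^2\la v\ra^9\le C\|h\|^2_{L^2_3}$. Proposition~\ref{prop:Morrey} and Lemma~\ref{lem:average} give
\[
\|G\|_*^2\le C\eps^{1/60-2\alpha}\bigl(\EE(h)+\|G\|_*^2\bigr)+C\lambda^2\EE(h).
\]
As $2\alpha\le1/120$, we get $\|G\|_*^2\le C\eps^{1/120}\EE(h)$. We insert this in Proposition~\ref{prop:energy}, with $g=f$. For small $\eps$, we obtain
\begin{equation}\label{eq:final}
\EE(h)+\|G\|_*^2\le C_1\|h(t_0)\|_{L^2_3}^2,
\end{equation}
with $C_1$ independent of $\eps$, $t_0$ and $t_1$. Applying \eqref{eq:final} on $(t,t_1)$ and then on $(t_0,t_1)$, we find
\[
\lambda(t_1-t_0)\|h(t_1)\|_{L^2_3}^2\le C_1\lambda\int_{t_0}^{t_1}\|h(t)\|_{L^2_3}^2dt\le C_1^2\|h(t_0)\|_{L^2_3}^2 .
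\]
So the norm of $h$ is at least halved over any time $4C_1^2/\lambda$. Together with \eqref{eq:final}, this proves \eqref{eq:decay}. Applied to a steady solution $f$, the estimate \eqref{eq:decay} gives $f=F_\eps$. This completes the proof of Theorem~\ref{theo:steady}.

\smallskip\noindent
\textit{Step 2. Optimality.} Fix nonzero functions $\chi\in C_c^\infty(\Omega)$ and $\psi\in C_c^\infty(B_1)$, with $\psi$ odd. Let $d$ be half the distance from the support of $\chi$ to $\partial\Omega$. For a constant $L$ to be chosen and $\eps$ small enough, set
\[
\ell:=L\lambda\le1,\qquad T:=d/\ell,\qquad\varphi(t,x,v):=\chi(x-tv)\psi(v/\ell).
\]
By Proposition~\ref{prop:linsteady}, for a small fixed $c_1>0$, the function $f_{\rm in}:=F_\eps+c_1\varphi(0)$ satisfies \eqref{eq:data} with constants independent of $\eps$ and $L$. Let $f$ be a solution given by Theorem~\ref{theo:global}, and $h:=f-F_\eps$.

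On $[0,T]$, the function $\varphi$ vanishes near $\Sigma$, and it satisfies $\TT\varphi=0$, $\|\varphi(t)\|_{L^2}=c\ell^{3/2}$ and $\|\nabla_v\varphi(t)\|_{L^2}\le C\ell^{1/2}$. By \eqref{eq:G'} and \eqref{eq:final},
\[
\Bigl|\Bigl[\int_\OO h\varphi\Bigr]_0^T\Bigr|=\sqrt\eps\,\Bigl|\iint G'\cdot\nabla_v\varphi\Bigr|\le C\sqrt{\eps T\ell}\,\|h(0)\|_{L^2_3}\le CL^{-3/2}\ell^{3/2}\|h(0)\|_{L^2_3}.
\]
On the other hand, $\int h(0)\varphi(0)\ge c\,\ell^{3/2}\|h(0)\|_{L^2_3}$. For a large fixed $L$, we deduce that $\|h(T)\|_{L^2_3}\ge c\|h(0)\|_{L^2_3}$, with $T=(d/L)\eps^{-1/3}$. \qed

\end{document}
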